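\documentclass[12pt,journal,onecolumn,draftcls]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\lin}{\ell^*_{\rm lin}}

\begin{document}
\title{Tight Bounds on the Suboptimality of Linear Codes for Pliable Index Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Pliable Index CODing problem, PICOD$(t)$, each of $n$ users must decode some $t$ messages that it does not already have. A linear code of length $O(t\log n+\log^2 n)$ always exists, and linear codes are known to be information theoretically optimal for several families of instances. This paper determines, up to a constant factor, how much can be lost by using linear codes. For every $t$ we construct instances that have a nonlinear code of length $(2+o(1))t$, while every linear code, over every finite field and of every block length, has length $\Omega(t\log n+\log^2 n)$. The worst-case ratio between the linear and the unrestricted optimum is therefore $\Theta(\log n+t^{-1}\log^2 n)$. For $t=1$ the constant $2$ is also best possible.

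The main step is a separation for classical Index Coding (IC). It is known that an IC of broadcast rate $2$ has an optimal linear code. We give undirected side information graphs on at most $n$ vertices with broadcast rate $2+o(1)$ and with vector linear rate $2^{(\log n)^{\Omega(1)}}$ over every finite field. Hence no function of the broadcast rate bounds the linear rate. The converse amplifies one characteristic-dependent rank inequality across scales, and then applies a concentration argument to subspace-valued functions. A reduction based on submodularity carries the separation over to the PICOD$(t)$ with the optimal order of growth.
\end{abstract}

\section{Introduction}

\subsection{Motivation}
In Index Coding (IC)~\cite{BK,BBJK}, a server sends one codeword over a noiseless broadcast link to users who each know some of the messages and want a prescribed new one. Pliable Index CODing (PICOD)~\cite{BF} models services, such as advertising or music streaming, in which any new content will do. A user of the PICOD$(t)$ is satisfied by any $t$ messages outside its side information set, and the code designer chooses which ones.

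This freedom reduces the worst-case code length from linear to polylogarithmic in the number of users, and simple linear codes attain the reduction. It also makes converse bounds hard to prove, because they must hold for every choice of the decoded messages. The first converse bounds for the PICOD assumed a linear encoder. Liu and Tuninetti~\cite{LT} removed this assumption for several families of instances, and found in each of them that a linear code is optimal. Their results lead to the question studied here: are linear codes optimal, or at least nearly optimal, for every PICOD?

\subsection{Past Work on Linear and Nonlinear Codes}
For the PICOD$(t)$ with $n$ users, Song and Fragouli~\cite{SF}, improving on~\cite{BF}, gave a linear code of length $O(t\log n+\log^2 n)$. Further linear schemes come from conflict-free colorings~\cite{KMK}. The converse bounds in~\cite{LT} match linear codes for the consecutive and complement-consecutive complete--$S$ PICOD$(t)$ and for circular-arc instances. More instances were solved in~\cite{OVSK} by considering the users that are absent. Nonlinear gains are known in the \emph{very pliable} model~\cite{OV}, where the decoded index may depend on the values of the messages. For the standard model we know of no earlier separation between linear and nonlinear codes.

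For the IC such separations are known. Lubetzky and Stav~\cite{LS} separated nonlinear codes from scalar linear codes over all fields by a factor $n^{1/2-\epsilon}$. Vector linear codes were shown to be suboptimal in~\cite{ESG}, and suboptimal by a polynomial factor in~\cite{BKL11}. Bukh and Cox~\cite{BC} obtained unbounded ratios between the vector linear optima in different characteristics. The unbounded separations among these use instances whose better rate grows as well. When the broadcast rate is $2$, a linear code is optimal~\cite{BKL13,MCJ}, although the optimal length for one-bit messages can then be unbounded~\cite{AHLSW}. To our knowledge, it was open whether a bounded broadcast rate forces a bounded vector linear rate over some field.

\subsection{Contributions}
We show that on some PICOD$(t)$ instances no linear code improves on the general guarantee of~\cite{SF} by more than a constant factor, even though $(2+o(1))t$ transmissions suffice. The proof has two parts.

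\paragraph*{Rank Converse Across Characteristics}
We study an IC whose messages are indexed by idempotent matrices over $\F_p$. It has a linear code of length $2+o(1)$ over $\F_p$. We prove that in every other characteristic, linear codes for it have superpolylogarithmic length, even if they only need to deliver a constant fraction of the demanded information on average. Combining the instances for $p=2$ and $p=3$ rules out all fields at once.

\paragraph*{Reduction from IC to PICOD}
A pliable user may ignore its intended message and decode one of the interfering messages. We prevent this by replacing each message with many copies and offering each user $2^{O(k)}$ different sets of interfering copies. For any linear code shorter than a small multiple of $k^2+tk$, most copies lie in a set from which little can be decoded. The corresponding users must then decode their intended messages.

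\subsection{Paper Organization}
Section~\ref{sec:model} defines the model, and Section~\ref{sec:main} states the results. Section~\ref{sec:ic} proves the separation for the IC, and Section~\ref{sec:picod} proves it for the PICOD$(t)$. Section~\ref{sec:concl} lists open problems. The combinatorial lemma behind the reduction is proved in the Appendix.

\subsection{Notation}
We write $[a_1:a_2]=\{a_1,\dots,a_2\}$ and $[a]=[1:a]$. Logarithms are in base $2$ unless indicated. All vector spaces are finite dimensional. For subspaces $A,B$ of a common space, let
\[
\dim(A\mid B):=\dim(A+B)-\dim B=\dim A-\dim(A\cap B).
\]
This quantity is nondecreasing and subadditive in $A$, and nonincreasing in $B$. The chain rule $\dim(A+B\mid C)=\dim(B\mid C)+\dim(A\mid B+C)$ gives
\begin{align}
\dim(A\mid C)&\le \dim(B\mid C)+\dim(A\mid B+C)\le \dim(B\mid C)+\dim(A\mid B),\label{eq:tri}\\
\dim(C\mid A+B)&\le \dim(C\mid A)+\dim(B\mid C)-\dim(B\mid A).\label{eq:between}
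\end{align}
For~\eqref{eq:between}, expand $\dim(B+C\mid A)$ in both orders.

A \emph{polymatroid} is a nondecreasing submodular set function $g$ with $g(\emptyset)=0$. We write $g(A\mid C):=g(A\cup C)-g(C)$ and omit the braces around singletons. By submodularity,
\begin{align}
g(Z\mid A\setminus Z)\ge\sum_{z\in Z}g(z\mid A\setminus z)\qquad\text{for } Z\subseteq A.\label{eq:marg}
\end{align}

\section{System Model}\label{sec:model}
A server holds $m$ independent uniform messages $w_1,\dots,w_m$ of $\kappa$ bits each. User $i\in[n]$ knows the messages indexed by $A_i\subset[m]$. Its \emph{unknown set} is $R_i:=[m]\setminus A_i$, and we assume $|R_i|\ge t$. A code of length $\ell$ maps the messages to a codeword of $\ell\kappa$ bits. It is valid for the PICOD$(t)$ if there are sets $D_i\subseteq R_i$ of size $t$ such that every user $i$ recovers the messages indexed by $D_i$ from the codeword and its side information. The infimum of the lengths of valid codes, over all $\kappa$, is denoted by $\ell^*$. Clearly $\ell^*\ge t$.

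In a \emph{linear} code the messages lie in $\K^\kappa$ for a finite field $\K$, and the codeword is $\sum_a G_aw_a\in\K^{\ell\kappa}$ for some matrices $G_a$. The infimum of the lengths of valid linear codes, over all $\K$ and all $\kappa$, is denoted by $\lin$. Let $V_a$ be the column space of $G_a$. If user $i$ decodes $w_a$, then
\begin{align}
\dim\Bigl(V_a\Bigm|\sum_{a'\in R_i\setminus a}V_{a'}\Bigr)=\kappa.\label{eq:dec}
\end{align}
Otherwise the encoder has a kernel vector that is supported on $R_i$ and is nonzero at $a$, and any decoder errs with probability at least $1/2$. Our codes have zero error and our converse bounds use only~\eqref{eq:dec}. The separations therefore also hold if a vanishing error probability is allowed.

An IC instance has a set $M$ of messages and one user for each $x\in M$. User $x$ must decode $w_x$, and its unknown set is $\{x\}\cup B_x$, where $B_x\subseteq M\setminus x$ is its \emph{interference set}. The instance is \emph{undirected} if $y\in B_x$ is equivalent to $x\in B_y$. The quantities $\ell^*$ (the broadcast rate) and $\lin$ are defined as above.

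\section{Main Results and Discussion}\label{sec:main}

\subsection{Achievability by Linear Codes}
The following known bound is the benchmark for our converse.
\begin{prop}[Song and Fragouli~\cite{SF}]\label{prop:SF}
Every PICOD$(t)$ with at most $n$ users, $n\ge2$, has $\lin=O(t\log n+\log^2 n)$.
\end{prop}

\subsection{Tight Separation for the PICOD$(t)$}
\begin{thm}\label{thm:picod}
There are absolute constants $c>0$ and $n_0$ such that, for all $n\ge n_0$ and all $t\ge1$, some PICOD$(t)$ with at most $n$ users and at most $tn$ messages satisfies
\[
\ell^*\le\bigl(2+(\log n)^{-c}\bigr)\,t
\qquad\text{and}\qquad
\lin\ge c\,\bigl(t\log n+\log^2 n\bigr).
\]
\end{thm}
Theorem~\ref{thm:picod} is proved in Section~\ref{sec:picod}. Together with Proposition~\ref{prop:SF} and $\ell^*\ge t$, it gives the following.

\begin{cor}\label{cor:ratio}
The supremum of $\lin/\ell^*$ over all PICOD$(t)$ instances with at most $n$ users is $\Theta(\log n+t^{-1}\log^2 n)$ as $n\to\infty$, uniformly in $t$. For $t=1$ it is $\Theta(\log^2 n)$.
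\end{cor}

\subsection{Separation for the IC at Bounded Rate}
\begin{thm}\label{thm:ic}
There are absolute constants $c>0$ and $n_0$ such that, for all $n\ge n_0$, some undirected IC with at most $n$ messages satisfies
\[
\ell^*\le 2+(\log n)^{-c}
\qquad\text{and}\qquad
\lin\ge 2^{(\log n)^{c}}.
\]
\end{thm}
Theorem~\ref{thm:ic} is proved in Section~\ref{sec:ic}.

\begin{rem}
The bound on $\ell^*$ cannot be lowered to $2$ in Theorem~\ref{thm:ic}, nor in Theorem~\ref{thm:picod} with $t=1$. Indeed, an IC with $\ell^*\le2$ has a scalar linear code of length $2$ over a large field, even if several users demand the same message~\cite{BKL13,MCJ}. A PICOD$(1)$ has finitely many choices of the sets $D_i$, so its $\ell^*$ is the broadcast rate of one such IC.
\end{rem}

\begin{rem}
As a function of $n$ alone, the ratio in Theorem~\ref{thm:ic} is smaller than the polynomial ratio in~\cite{BKL11}. What is new is that $\ell^*$ stays bounded. This is necessary for Corollary~\ref{cor:ratio}, since $\lin$ is never more than $O(\log^2 n)$ in a PICOD$(1)$. The instances in both theorems are explicit. The constant $c$ given by our proof is very small, so the results are asymptotic.
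\end{rem}

\section{Rank Converse Across Characteristics: Proof of Theorem~\ref{thm:ic}}\label{sec:ic}
Throughout this section $p\in\{2,3\}$, and $\K$ is a field whose characteristic is not $p$. Put $s:=32$ and define $\alpha\in(0,1)$ by
\begin{align}
s^{1-\alpha}=s-\frac{1}{3\binom{s}{4}}.\label{eq:alpha}
\end{align}

\subsection{The Instance and a Nonlinear Code}
For an integer $b$ let
\[
T:=\lceil b^{1-\alpha/2}\rceil,\qquad \Lambda_b:=\exp\bigl(b^{\alpha/2}/576\bigr).
\]
We assume that $b$ is large enough that $T\le b/2$. Let $M_p$ be the set of $2b\times2b$ matrices $P$ over $\F_p$ with $P^2=P$ and $\rk P=b-T$. The instance $\mathcal I_b$ has as its message set the disjoint union $M:=M_2\sqcup M_3$. The interference set of $P\in M_p$ is
\[
B_P:=\{P'\in M_p: PP'=P'P=0\}.
\]
The instance is undirected, and $|M|\le2^{4b^2}+3^{4b^2}\le2^{7b^2}$.

\begin{prop}[Achievable scheme]\label{prop:ach}
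The instance $\mathcal I_b$ has $\ell^*\le 2b/(b-T)=2+O(b^{-\alpha/2})$.
\end{prop}
\begin{IEEEproof}
Let $r_p:=\lceil\kappa/((b-T)\log p)\rceil$. For $P\in M_p$, map the message $w_P$ injectively to a $2b\times r_p$ matrix $v_P$ over $\F_p$ whose columns lie in the image of $P$. Write $S_p:=\sum_{P\in M_p}v_P$ as a binary string of $\frac{2b}{b-T}\kappa+O(b)$ bits, with the same length for both values of $p$. The server sends the XOR of the two strings.

A user $P\in M_p$ knows all messages of the other part of $M$, so it recovers $S_p$. Subtracting the known terms leaves $v_P+\sum_{P'\in B_P}v_{P'}$. Multiplying by $P$ gives $v_P$, because $Pv_P=v_P$ and $Pv_{P'}=PP'v_{P'}=0$. Now let $\kappa\to\infty$.
\end{IEEEproof}

The converse is the following statement about an average user.

\begin{prop}[Rank converse]\label{prop:conv}
For any subspaces $(V_P)_{P\in M_p}$ of a $\K$-vector space $V$,
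\[
\frac1{|M_p|}\sum_{P\in M_p}\dim\Bigl(V_P\Bigm|\sum_{P'\in B_P}V_{P'}\Bigr)\le\frac{\dim V}{\Lambda_b}.
\]
\end{prop}
We prove it after introducing three ingredients.

\subsection{Converse Main Ingredient 1: A Characteristic-Dependent Inequality}
Let $\mathcal X$ be the family of $(p+1)$-element subsets of $[s]$. Write $x\perp y$ if $|x\cap y|\in\{0,p\}$. Put $N:=|\mathcal X|$ and $r:=\sum_{i=0}^{p-1}\binom si$. For $p=2$ we have $(N,r)=(4960,33)$, and for $p=3$ we have $(N,r)=(35960,529)$. In both cases
\begin{align}
2sr\le N\le\binom s4.\label{eq:Nr}
\end{align}
The next lemma is the only place where the characteristic of $\K$ is used. It is a subspace form of the rank argument of Haemers~\cite{Hae} and Frankl and Wilson~\cite{FW}, which also underlies~\cite{Alon,LS}.

\begin{lemma}\label{lem:FW}
For any subspaces $(V_x)_{x\in\mathcal X}$ of a $\K$-vector space $V$,
\[
\sum_{x\in\mathcal X}\dim\Bigl(V_x\Bigm|\sum_{y\perp x}V_y\Bigr)\le r\dim V.
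\]
\end{lemma}
\begin{IEEEproof}
Let $\pi_x$ be the quotient map from $V$ to $V/\sum_{y\perp x}V_y$. Let $z$ range over the $r$ subsets of $[s]$ with fewer than $p$ elements. Compose the two linear maps
\[
(v_y)_y\mapsto\Bigl(\sum_{y\supseteq z}v_y\Bigr)_z,
\qquad
(a_z)_z\mapsto\Bigl(\pi_x\sum_{z\subseteq x}(-1)^{p-1-|z|}a_z\Bigr)_x,
\]
where $v_y\in V_y$. The composition factors through $V^r$, so its rank is at most $r\dim V$.

Its $(x,y)$ block is the restriction of $\pi_x$ to $V_y$, multiplied by $\sum_{i<p}(-1)^{p-1-i}\binom{u}{i}$, where $u=|x\cap y|$. For $u\ge1$ this scalar equals $\binom{u-1}{p-1}$. If $u\in\{0,p\}$, the block vanishes because $\pi_x(V_y)=0$. If $u\in[1:p-1]$, the scalar vanishes. If $x=y$, the scalar is $p$, which is nonzero in $\K$. The composition is thus block diagonal, with rank $\sum_x\dim\pi_x(V_x)$.
\end{IEEEproof}

\subsection{Converse Main Ingredient 2: Sublinear Growth in the Rank Metric}
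Lemma~\ref{lem:FW} prevents subspaces over $\K$ from reproducing the rank distances between $s\times s$ matrices over $\F_p$. The same obstruction occurs at every scale, so the losses multiply. Iterating a strict inequality in this way is a standard device in the theory of metric type~\cite{BMW}.

\begin{lemma}\label{lem:growth}
Let $(\Phi_X)$ be a random family of subspaces of a $\K$-vector space, indexed by the matrices $X\in\F_p^{a\times a'}$. Suppose that there are numbers $\delta_d$ with
\[
\E\dim(\Phi_X\mid\Phi_{X'})=\delta_{\rk(X-X')}\qquad\text{for all }X,X'.
\]
Then $\delta_d\le64\,d^{1-\alpha}\delta_1$ for all $d\le\min\{a,a'\}$.
\end{lemma}
\begin{IEEEproof}
By~\eqref{eq:tri}, $\delta_{d+d'}\le\delta_d+\delta_{d'}$ whenever $d+d'\le\min\{a,a'\}$. We claim that
\begin{align}
\delta_{sd}\le s^{1-\alpha}\delta_d\qquad\text{whenever }sd\le\min\{a,a'\}.\label{eq:scale}
\end{align}
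Fix such a $d$ and put $\eta:=s\delta_d-\delta_{sd}\ge0$. Subadditivity gives
\begin{align}
i\delta_d-\eta\le\delta_{id}\le i\delta_d,\qquad i\in[s].\label{eq:near}
\end{align}
For an $s\times s$ matrix $X$, let $U_X$ be the subspace indexed by $X\otimes I_d$, padded with zeros. Then $\E\dim(U_X\mid U_{X'})=\delta_{d\,\rk(X-X')}$.

For $x\in\mathcal X$ let $e_x:=\mathbf 1_x\mathbf 1_x^{\top}$, where $\mathbf 1_x\in\F_p^s$ is the indicator vector of $x$. This matrix is an idempotent of rank one, and $e_xe_y=e_ye_x=0$ if $x\perp y$. Hence $I-e_x$ has rank $s-1$, and $I-e_x-e_y$ has rank $s-2$ if $x\perp y$. Also $I-2e_x$ has rank $s$, since its square is $I$.

Put $H_x:=U_0+U_{I-e_x}$. By~\eqref{eq:between} and~\eqref{eq:near},
\begin{align}
\E\dim(U_{e_y}\mid U_0+U_I)&\le\delta_d+\delta_{(s-1)d}-\delta_{sd}\le\eta,\label{eq:a}\\
\E\dim(U_{e_y}\mid H_x)&\le\delta_d+\delta_{(s-2)d}-\delta_{(s-1)d}\le\eta\qquad(y\perp x).\label{eq:b}
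\end{align}
The first inequality in~\eqref{eq:tri}, with $A=U_{e_x}$, $B=U_0$ and $C=U_{I-e_x}$, gives
\begin{align}
\E\dim(U_{e_x}\mid H_x)\ge\delta_{sd}-\delta_{(s-1)d}\ge\delta_d-\eta.\label{eq:c}
\end{align}
Let $V_x:=(U_{e_x}+U_0)/U_0$ and $V:=\sum_xV_x$. By~\eqref{eq:tri} and~\eqref{eq:a},
\[
\E\dim V\le\delta_{sd}+N\eta\le s\delta_d+N\eta.
\]
Since $U_0\subseteq H_x$, inequality~\eqref{eq:tri} also gives
\[
\dim(U_{e_x}\mid H_x)\le\sum_{y\perp x}\dim(U_{e_y}\mid H_x)+\dim\Bigl(V_x\Bigm|\sum_{y\perp x}V_y\Bigr).
\]
There are fewer than $N$ sets $y\perp x$. By~\eqref{eq:b} and~\eqref{eq:c}, the last term therefore has expectation at least $\delta_d-N\eta$. Apply Lemma~\ref{lem:FW} to each realization, take expectations and use~\eqref{eq:Nr}. This yields
\[
\delta_d-N\eta\le\frac rN(s\delta_d+N\eta)\le\frac{\delta_d}2+\frac{N\eta}{2s}.
\]
Thus $\eta\ge\delta_d/(3N)$, and~\eqref{eq:scale} follows from~\eqref{eq:alpha} and~\eqref{eq:Nr}.

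Finally, write an arbitrary $d\ge1$ in base $s$. Subadditivity and~\eqref{eq:scale} give
\[
\delta_d\le(s-1)\sum_{i\ge0:\,s^i\le d}s^{i(1-\alpha)}\delta_1\le2s\,d^{1-\alpha}\delta_1,
\]
as required.
\end{IEEEproof}

Let $\mathcal P_j$ be the set of $2b\times2b$ idempotent matrices of rank $j$ over $\F_p$, so that $M_p=\mathcal P_{b-T}$. Order the idempotents by $P\preceq P'$ if $PP'=P'P=P$. A map $\Phi$ from idempotents to subspaces of a $\K$-vector space is \emph{monotone} if $P\preceq P'$ implies $\Phi(P)\subseteq\Phi(P')$.

Let $\Pi_j$ and $\Pi_j'$ denote independent uniform elements of $\mathcal P_j$. If $\theta$ is a uniform invertible matrix, then $\theta\,\mathrm{diag}(I_j,0)\,\theta^{-1}$ is uniform in $\mathcal P_j$. In particular, for $j\le j'$ we can couple $\Pi_j$ and $\Pi_{j'}$ so that $\Pi_j\preceq\Pi_{j'}$. Put
\[
\gamma:=192\,b^{1-\alpha}.
\]

\begin{lemma}\label{lem:poincare}
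Let $\Phi$ be monotone and let $f(j):=\E\dim\Phi(\Pi_j)$. For every $j\in[2b-1]$,
\[
\E\dim\bigl(\Phi(\Pi_j')\mid\Phi(\Pi_j)\bigr)\le\gamma\,\bigl(f(j+1)-f(j)\bigr).
\]
\end{lemma}
\begin{IEEEproof}
For $P,P'\in\mathcal P_j$ define
\[
\Delta(P,P'):=\E_\theta\dim\bigl(\Phi(\theta P'\theta^{-1})\mid\Phi(\theta P\theta^{-1})\bigr).
\]
This function satisfies the triangle inequality, and it is unchanged when both arguments are conjugated by the same matrix. The left side of the lemma is the average of $\Delta$, so it suffices to bound every $\Delta(P,P')$.

For $X\in\F_p^{(2b-j)\times j}$ let
\[
P_X:=\begin{pmatrix}I_j&0\\X&0\end{pmatrix}\in\mathcal P_j.
\]
Conjugation by $\left(\begin{smallmatrix}I&0\\Z&I\end{smallmatrix}\right)$ maps $P_X$ to $P_{X+Z}$. Conjugation by $\mathrm{diag}(A,B)$ maps it to $P_{BXA^{-1}}$. Hence $\Delta(P_{X'},P_X)$ depends only on $d=\rk(X-X')$, and we call it $\delta_d$. If $X$ has a single nonzero entry, in its first row, then $P_0$ and $P_X$ both lie below $\mathrm{diag}(I_{j+1},0)$. Monotonicity then gives $\delta_1\le f(j+1)-f(j)$. Since $d\le b$, Lemma~\ref{lem:growth} gives
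\begin{align}
\delta_d\le\frac\gamma3\bigl(f(j+1)-f(j)\bigr).\label{eq:third}
\end{align}

Two elements of $\mathcal P_j$ with the same kernel are simultaneously conjugate to a pair $(P_0,P_X)$, so~\eqref{eq:third} bounds $\Delta$ on such pairs. The same bound holds for two elements with the same image. Indeed, their transposes have the same kernel, and $P\mapsto\Phi(P^\top)$ is monotone with the same function $f$.

Now identify an idempotent with the pair (image, kernel), and take any $(Y,K)$ and $(Y',K')$ in $\mathcal P_j$. The subspaces $Y$ and $Y'$ have a common complement $K''$. One can build it a vector at a time, because a vector space is never the union of two proper subspaces. Each of the three steps
\[
(Y,K)\to(Y,K'')\to(Y',K'')\to(Y',K')
\]
preserves the image or the kernel. The triangle inequality completes the proof.
\end{IEEEproof}

\subsection{Converse Main Ingredient 3: A Median Subspace}
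For real-valued functions, an inequality of the kind in Lemma~\ref{lem:poincare} implies exponential concentration around a median~\cite{GM,AM}. We show that the same is true for subspace-valued functions.

\begin{lemma}\label{lem:median}
Let $\Phi$ be a monotone map into the subspaces of a $\K$-vector space $V$. There is a subspace $W\subseteq V$ such that
\[
\E\dim\bigl(\Phi(\Pi_{b-T})\mid W\bigr)+\E\dim\bigl(W\mid\Phi(\Pi_{b+T})\bigr)\le\frac{\dim V}{\Lambda_b}.
\]
\end{lemma}
\begin{IEEEproof}
Choose $W$ to maximize $\E\dim(\Phi(\Pi_b)\cap W)-\frac12\dim W$, an expression that takes finitely many values. Put $\xi:=1+1/(2\gamma)$.

\emph{Ranks above $b$.}
Let $\Phi^+(P):=\Phi(P)\cap W$, which is monotone, and let
\[
a_j:=\E\dim\bigl(W\mid\Phi(\Pi_j)\bigr)=\dim W-\E\dim\Phi^+(\Pi_j).
\]
For a fixed $W'\subseteq W$ and $j\ge b$, monotonicity and the choice of $W$ give
\begin{align*}
\E\dim\bigl(\Phi^+(\Pi'_j)\mid W'\bigr)&\ge\E\dim\bigl(\Phi^+(\Pi_b)\mid W'\bigr)\\
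&=\E\dim(\Phi(\Pi_b)\cap W)-\E\dim(\Phi(\Pi_b)\cap W')\\
&\ge\tfrac12(\dim W-\dim W').
\end{align*}
Take $W'=\Phi^+(\Pi_j)$, average over $\Pi_j$, and apply Lemma~\ref{lem:poincare} to $\Phi^+$. We get $a_j/2\le\gamma(a_j-a_{j+1})$, and hence $a_{j+1}\le a_j/\xi$, for $j\in[b:b+T-1]$. Therefore $a_{b+T}\le\xi^{-T}\dim W$.

\emph{Ranks below $b$.}
Let $\Phi^-(P):=\Phi(P)+W$, which is monotone, and let
\[
c_j:=\E\dim\bigl(\Phi(\Pi_j)\mid W\bigr)=\E\dim\Phi^-(\Pi_j)-\dim W.
\]
For a fixed $W'\supseteq W$, the modular law gives $W'\cap\Phi^-(P)=(W'\cap\Phi(P))+W$. So for $j\le b$,
\begin{align*}
\E\dim\bigl(W'\mid\Phi^-(\Pi_j)\bigr)&\ge\E\dim\bigl(W'\mid\Phi^-(\Pi_b)\bigr)\\
&=\dim W'-\dim W-\E\dim(\Phi(\Pi_b)\cap W')+\E\dim(\Phi(\Pi_b)\cap W)\\
&\ge\tfrac12(\dim W'-\dim W).
\end{align*}
Take $W'=\Phi^-(\Pi'_j)$, average over $\Pi_j'$, and apply Lemma~\ref{lem:poincare} to $\Phi^-$. We get $c_j/2\le\gamma(c_{j+1}-c_j)$, that is, $c_j\le c_{j+1}/\xi$, for $j\in[b-T:b-1]$. Therefore $c_{b-T}\le\xi^{-T}(\dim V-\dim W)$.

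Adding the two bounds proves the lemma, since $\xi^T\ge e^{T/(3\gamma)}\ge\Lambda_b$.
\end{IEEEproof}

\subsection{Proofs of Proposition~\ref{prop:conv} and Theorem~\ref{thm:ic}}
\begin{IEEEproof}[Proof of Proposition~\ref{prop:conv}]
For every idempotent $P$, let $\Phi(P)$ be the sum of the subspaces $V_{P'}$ with $P'\in M_p$ and $P'\preceq P$. This map is monotone. For $P\in M_p$ we have $V_P\subseteq\Phi(P)$ and $\sum_{P'\in B_P}V_{P'}=\Phi(I-P)$. With $W$ as in Lemma~\ref{lem:median}, inequality~\eqref{eq:tri} gives
\[
\dim\Bigl(V_P\Bigm|\sum_{P'\in B_P}V_{P'}\Bigr)\le\dim\bigl(\Phi(P)\mid W\bigr)+\dim\bigl(W\mid\Phi(I-P)\bigr).
\]
If $P$ is uniform in $\mathcal P_{b-T}$, then $I-P$ is uniform in $\mathcal P_{b+T}$. Averaging over $P$ proves the claim.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:ic}]
Take $b=\lfloor\sqrt{(\log n)/7}\rfloor$, so that $\mathcal I_b$ has at most $n$ messages. Consider a valid linear code of length $\ell$ over any finite field, and choose $p\in\{2,3\}$ different from its characteristic. By~\eqref{eq:dec} and Proposition~\ref{prop:conv}, $\kappa\le\ell\kappa/\Lambda_b$. Hence $\lin\ge\Lambda_b$. Together with Proposition~\ref{prop:ach}, this proves the theorem for any $c\in(0,\alpha/4)$ and all large $n$.
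\end{IEEEproof}

\section{Reduction from IC to PICOD: Proof of Theorem~\ref{thm:picod}}\label{sec:picod}

\subsection{Quiet Sets}
Let $g$ be a polymatroid. We call a set $F$ \emph{$t$-quiet} for $g$ if
\[
\sum_{v\in F:\ g(v\mid F\setminus v)\ge1}g(v\mid F\setminus v)\le\frac t2.
\]
When $g$ comes from a code, this condition limits the number of messages in $F$ that can be decoded by a user who knows none of them. The next lemma provides one small family that contains quiet sets for every short code.

\begin{lemma}\label{lem:quiet}
For every integer $k\ge2$ there is a family $\mathcal F_k$ of $2^{O(k)}$ subsets of $\Omega:=\{0,1\}^{2k}$ with the following property. If $t\ge1$ and $g$ is a polymatroid on $\Omega$ with
\[
g(\Omega)\le\max\{k^2,tk\}/1000,
\]
then at least $9/10$ of the elements of $\Omega$ lie in a member of $\mathcal F_k$ that is $t$-quiet for $g$.
\end{lemma}
The proof is in the Appendix.

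\subsection{The Instance and a Nonlinear Code}
Let $k$ be large and let $b:=\lfloor\sqrt k\rfloor$. Let $M$ and $(B_x)_{x\in M}$ be the messages and the interference sets of $\mathcal I_b$. The messages of the PICOD$(t)$ are indexed by $M\times\Omega\times[t]$. For every $x\in M$, $F\in\mathcal F_k$ and $u\in F$ there is a user with unknown set
\[
R_{x,F,u}:=\bigl(\{(x,u)\}\cup(B_x\times F)\bigr)\times[t].
\]
For an absolute constant $C$, there are at most $2^{Ck}$ users and at most $t2^{Ck}$ messages. Given $n$, we take $k:=\lfloor(\log n)/C\rfloor$.

For each $i\in[t]$, the server applies the code of Proposition~\ref{prop:ach} to the sums
\[
\bar w_{x,i}:=\bigoplus_{v\in\Omega}w_{x,v,i},\qquad x\in M.
\]
User $(x,F,u)$ knows $\bar w_{y,i}$ for all $y\notin\{x\}\cup B_x$, so it decodes $\bar w_{x,i}$. It also knows $w_{x,v,i}$ for all $v\ne u$, so it obtains $w_{x,u,i}$. Every user thus decodes $t$ new messages, and
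\begin{align}
\ell^*\le\bigl(2+O(k^{-\alpha/4})\bigr)t.\label{eq:up}
\end{align}

\subsection{Converse for Linear Codes}
Suppose that a valid linear code over some finite field has length $\ell\le\max\{k^2,tk\}/1000$. For a set $A$ of messages let $h(A):=\frac1\kappa\dim\sum_{a\in A}V_a$. This is a polymatroid bounded by $\ell$. For each $x\in M$, so is the function
\[
g_x(F):=h(B_x\times F\times[t]),\qquad F\subseteq\Omega.
\]
By Lemma~\ref{lem:quiet}, for each $x$ at least $9/10$ of the elements $u\in\Omega$ lie in some $F\in\mathcal F_k$ that is $t$-quiet for $g_x$. Fix such $x$, $u$ and $F$, and consider the $t$ messages that user $(x,F,u)$ decodes.

By~\eqref{eq:dec}, each decoded message $a$ has $h(a\mid R_{x,F,u}\setminus a)=1$. For $v\in F$, let $t_v$ be the number of decoded messages in $B_x\times\{v\}\times[t]$. Submodularity and~\eqref{eq:marg} give $g_x(v\mid F\setminus v)\ge t_v$. Each $t_v$ is an integer and $F$ is $t$-quiet, so $\sum_vt_v\le t/2$. At least $t/2$ of the decoded messages therefore lie in $\{(x,u)\}\times[t]$. Using~\eqref{eq:marg} again, together with $u\in F$ and submodularity, we get
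\begin{align}
h\bigl(\{(x,u)\}\times[t]\bigm|B_x\times\{u\}\times[t]\bigr)\ge t/2.\label{eq:served}
\end{align}

Choose $p\in\{2,3\}$ different from the characteristic of the field. By averaging, there is one $u\in\Omega$ for which~\eqref{eq:served} holds for at least $9/10$ of the elements $x\in M_p$. Apply Proposition~\ref{prop:conv} to the subspaces $\sum_{i\in[t]}V_{(x,u,i)}$, $x\in M_p$. It gives
\[
\frac9{10}\cdot\frac t2\le\frac{\ell}{\Lambda_b}\le\frac{tk^2}{1000\,\Lambda_b}.
\]
Since $\Lambda_b=\exp(\Theta(k^{\alpha/4}))$, this is false once $k$ exceeds an absolute constant. Hence $\lin\ge\max\{k^2,tk\}/1000$. As $k=\Theta(\log n)$, this bound and~\eqref{eq:up} prove Theorem~\ref{thm:picod}.

\section{Conclusion and Future Works}\label{sec:concl}
The optimality of linear codes found in~\cite{LT} for structured instances does not extend to the general PICOD$(t)$. The worst-case loss is of order $\log n+t^{-1}\log^2 n$, the largest that the known linear scheme allows. For the IC and for the PICOD$(1)$, the loss is unbounded as soon as the optimal length is allowed to exceed two. The following questions remain open.
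\begin{itemize}
\item Can an IC with bounded broadcast rate have $\lin\ge n^{\Omega(1)}$? Our argument stops at $2^{(\log n)^c}$.
\item Does Lemma~\ref{lem:growth} hold with a constant in place of $64\,d^{1-\alpha}$?
\item What is the smallest PICOD$(1)$ with $\ell^*<\lin$? The instances given here are very large.
\end{itemize}

\appendix[Proof of Lemma~\ref{lem:quiet}]
The proof picks a subset of $\Omega$ at a random scale and removes its elements of large marginal value. Naming these elements exactly would make the family too large, so we remove hash buckets that contain them. This may create new elements of large marginal value, and we repeat. The main point is that their expected number decreases geometrically.

Averaging over scales appears in the radio broadcast bound of~\cite{ABLP}. Discarding whole groups of elements to save description length appears in the streaming algorithm of~\cite{Sto}. The function $g_\lambda$ below is the standard convolution of a polymatroid with a modular function~\cite{Edm}.

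\subsection{Polymatroid Preliminaries}
For a polymatroid $g$ and $\lambda>0$ define
\[
g_\lambda(A):=\min_{Z\subseteq A}\bigl\{g(A\setminus Z)+\lambda|Z|\bigr\}.
\]
We use the following properties.
\begin{itemize}
\item[P1)] The function $g_\lambda$ is a polymatroid, is at most $g$, and is nondecreasing in $\lambda$. It satisfies $g_\lambda(A)\le g_\lambda(A\setminus Z)+\lambda|Z|$.
\item[P2)] Let $Z$ attain the minimum for $A$ and $\lambda$. Then $g_\lambda(A\setminus Z)=g(A\setminus Z)$, and $(\lambda-\lambda')|Z|\le g_\lambda(A)-g_{\lambda'}(A)$ for $0<\lambda'<\lambda$. If $Z=\emptyset$, then $g(v\mid A\setminus v)\le\lambda$ for all $v\in A$.
\item[P3)] If $A=A^0\sqcup A^1$, then $g_\lambda(A)\ge\frac12\bigl(g_{2\lambda}(A^0)+g_{2\lambda}(A^1)\bigr)$.
\item[P4)] Let $A$ and $C$ be disjoint, and let $Y$ be a random set with $\Pr[v\in Y]\le\epsilon$ for all $v\in A$. Then $g(A\cup C)-\E\,g((A\setminus Y)\cup C)\le\epsilon\,g(A\mid C)$.
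\end{itemize}
\begin{IEEEproof}[Proof of the Properties]
Write $g_\lambda(A)=\min_{S\subseteq A}\{g(S)+\lambda(|A|-|S|)\}$. If $S$ and $S'$ are optimal for $A$ and $A'$, use $S\cup S'$ for $A\cup A'$ and $S\cap S'$ for $A\cap A'$. This proves submodularity. The rest of P1 is immediate from the definition.

For P2, we have $g(A\setminus Z)+\lambda|Z|=g_\lambda(A)\le g_\lambda(A\setminus Z)+\lambda|Z|$, which gives the first claim. The second follows by using $Z$ as a candidate for $g_{\lambda'}(A)$. The third follows by comparing $\emptyset$ with $\{v\}$.

For P3, take an optimal $Z$ for $A$ and $\lambda$, and average the bounds $g_{2\lambda}(A^i)\le g(A\setminus Z)+2\lambda|Z\cap A^i|$ over $i\in\{0,1\}$.

For P4, order $A$, and let $y_v$ be the marginal value of $v$ given $C$ and the earlier elements of $A$. Then $\sum_{v\in A}y_v=g(A\mid C)$, and submodularity gives $g(A\setminus Y\mid C)\ge\sum_{v\in A\setminus Y}y_v$. Now take expectations.
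\end{IEEEproof}

\subsection{The Family $\mathcal F_k$}
A \emph{block of depth $j$} is the set of all strings in $\Omega$ with a given prefix of length $j$. Put
\[
\rho:=\lceil\log_4k\rceil,\qquad J:=\lfloor\log k\rfloor,\qquad\epsilon_i:=2^{-8-3i}.
\]
For every power of two $\nu$ we use a standard family $\mathcal H_\nu$ of hash functions $\Omega\to[\nu]$. Let $q$ be the least power of two with $q\ge2k\nu$. For $\sigma,\tau\in\F_q$, map $v\in\Omega$ to $\tau\sum_iv_i\sigma^{i-1}$, and then apply a fixed $\F_2$-linear surjection onto a space of size $\nu$. There are at most $(4k\nu)^2$ such functions. For uniform $\sigma$ and $\tau$, two distinct strings collide with probability at most $2k/q+1/\nu\le2/\nu$.

For integers $i,z\ge1$, let $\nu(i,z)$ be the least power of two that is at least $2z/\epsilon_i$. An \emph{$(i,z)$-cover} in a block $Q'$ is a set $Q'\cap\varphi^{-1}(S)$, where $\varphi\in\mathcal H_{\nu(i,z)}$ and $S\subseteq[\nu(i,z)]$ has at most $z$ elements. The only $(i,0)$-cover is the empty set.

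The members of $\mathcal F_k$ are obtained as follows. Start from a block $Q$ of depth $j<k$. For every $i\in[J]$ and every block $Q'\subseteq Q$ of depth $j+\rho$, remove an $(i,z_{i,Q'})$-cover in $Q'$. The integers $z_{i,Q'}\ge0$ must satisfy
\[
\sum_{Q'}z_{i,Q'}\le k2^{-i}\qquad\text{for every }i\in[J].
\]

We count the members. There are fewer than $2^k$ choices of $Q$. There are at most $2\sqrt k\log k$ pairs $(i,Q')$, and each has $k^{O(1)}$ choices of $z$ and $\varphi$. Given $z\ge1$, the number of choices of $S$ is at most $(e\nu(i,z)/z)^z\le2^{(3i+12)z}$. The product of these last factors is at most $2^{18k}$, since $\sum_{i\ge1}(3i+12)2^{-i}=18$. Hence $|\mathcal F_k|=2^{O(k)}$.

Now fix $g$ and put $L:=g(\Omega)$. Choose $j$ uniformly in $[0:k-1]$, and let $Q$ be a uniform block of depth $j$. A uniform element of $Q$ is then uniform in $\Omega$. It suffices to construct a random $F\subseteq Q$ that, with probability at least $9/10$, belongs to $\mathcal F_k$, is $t$-quiet, and contains this element.

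\subsection{Case $L\le tk/1000$}
Take $F=Q$, and let $Q^0,Q^1$ be its two halves. By~\eqref{eq:marg},
\[
\sum_{v\in Q}g(v\mid Q\setminus v)\le2g(Q)-g(Q^0)-g(Q^1).
\]
The expectation of the right side telescopes over $j$ and is at most $2L/k$. By Markov's inequality, $Q$ fails to be $t$-quiet with probability at most $4L/(tk)\le0.004$.

\subsection{Case $L\le k^2/1000$}
Let $\lambda_i:=\frac12-2^{-i-2}$ for $i\ge0$, and let $F_0:=Q$. Round $i\ge1$ is as follows.
\begin{enumerate}
\item Let $Z_i$ attain the minimum in the definition of $g_{\lambda_i}(F_{i-1})$, and put $A_i:=F_{i-1}\setminus Z_i$.
\item For each block $Q'\subseteq Q$ of depth $j+\rho$ with $z:=|Z_i\cap Q'|\ge1$, independently draw $\varphi\in\mathcal H_{\nu(i,z)}$ and form the cover $Q'\cap\varphi^{-1}(\varphi(Z_i\cap Q'))$. Let $Y_i$ be the union of these covers.
\item Put $F_i:=F_{i-1}\setminus Y_i$. Since $Z_i\subseteq Y_i$, we have $F_i=A_i\setminus Y_i$.
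\end{enumerate}
Given $Q$ and the earlier rounds, each element of $A_i$ lies in $Y_i$ with probability at most $\epsilon_i$.

Suppose that
\begin{align}
|Z_i|\le k2^{-i}\qquad\text{for all }i\in[J+1].\label{eq:good}
\end{align}
Then $F_J\in\mathcal F_k$. Moreover $Z_{J+1}=\emptyset$, because $2^{J+1}>k$. By P2 all marginal values in $F_J$ are below $1/2$, so $F_J$ is $t$-quiet.

We bound $\E|Z_i|$ with a potential. Let $\mu:=g_{1/2}(Q)$. For $A\subseteq Q$, $\lambda\le\frac12$ and $r\in[0:\rho]$, let $a^\lambda_r(A)$ be the average of $\mu-g_\lambda(A\cap Q')$ over the blocks $Q'\subseteq Q$ of depth $j+r$. This number lies in $[0,L]$, and it does not increase when $A$ or $\lambda$ increases. Define
\[
\Psi_\lambda(A):=4^{-\rho}L+\sum_{r=0}^{\rho-1}4^{-r}a_r^\lambda(A).
\]
By P1, removing one element from $A$ increases each $a^\lambda_r(A)$ by at most $1/2$. Hence
\begin{align}
\Psi_{\lambda_{i+1}}(A_{i+1})\le\Psi_{\lambda_i}(F_i)+|Z_{i+1}|,\qquad i\ge0.\label{eq:remove}
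\end{align}

\emph{Step 1: the initial potential.}
Let $\omega(d)$ be the average of $g_{1/2}$ over all blocks of depth $d$. It is nonincreasing in $d$ and lies in $[0,L]$. By P3, the average of $g_{1/4}$ over the blocks of depth $d$ is at least $\omega(d+1)$. Therefore, for $r<\rho$,
\[
\E\,a_r^{1/4}(Q)\le\frac1k\sum_{d=0}^{k-1}\bigl(\omega(d)-\omega(d+r+1)\bigr)\le\frac{(r+1)L}k.
\]
Since $\lambda_0=1/4$, $4^{-\rho}\le1/k$ and $\sum_{r\ge0}(r+1)4^{-r}=16/9$, we get $\E\Psi_{\lambda_0}(F_0)\le3L/k$. By P2, $|Z_1|/8\le\mu-g_{1/4}(Q)=a_0^{1/4}(Q)$, so $\E|Z_1|\le8L/k$. Put $\psi_i:=\E\Psi_{\lambda_i}(A_i)$. By~\eqref{eq:remove}, $\psi_1\le11L/k$.

\emph{Step 2: the effect of the covers.}
Condition on $Q$ and on the rounds before round $i$, and write $\lambda=\lambda_i$. Fix a block in $Q$ of depth $j+r$, where $r<\rho$. Let $A^0,A^1$ be the parts of $A_i$ in its two halves, and let $F^0,F^1$ be the corresponding parts of $F_i$. The sets $F^0$ and $F^1$ are independent, because they are determined by different hash functions. Apply P4 to $g_\lambda$ twice, the second time conditionally on $F^0$:
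\begin{align*}
g_\lambda(A^0\cup A^1)-\E\,g_\lambda(F^0\cup A^1)&\le\epsilon_i\,g_\lambda(A^0\mid A^1)\le\epsilon_i\,\E[\mu-g_\lambda(F^1)],\\
\E\,g_\lambda(F^0\cup A^1)-\E\,g_\lambda(F^0\cup F^1)&\le\epsilon_i\,\E\,g_\lambda(A^1\mid F^0)\le\epsilon_i\,\E[\mu-g_\lambda(F^0)].
\end{align*}
Adding these inequalities and averaging over the block gives
\[
\E\,a^\lambda_r(F_i)-a^\lambda_r(A_i)\le2\epsilon_i\,\E\,a^\lambda_{r+1}(F_i).
\]
Multiply by $4^{-r}$, sum over $r<\rho$, and use $a_\rho^\lambda\le L$. The result is $\E\Psi_\lambda(F_i)-\Psi_\lambda(A_i)\le8\epsilon_i\,\E\Psi_\lambda(F_i)$. Since $8\epsilon_i\le1/2$, rearranging and removing the conditioning gives
\begin{align}
\E\bigl[\Psi_{\lambda_i}(F_i)-\Psi_{\lambda_i}(A_i)\bigr]\le16\epsilon_i\psi_i.\label{eq:cover}
\end{align}

\emph{Step 3: geometric decay.}
By P1 and P2, $g_{\lambda_{i+1}}(F_i)\le g(A_i)=g_{\lambda_i}(A_i)$. Since $\lambda_{i+1}-\lambda_i=2^{-i-3}$, P2 also gives
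\begin{align*}
2^{-i-3}|Z_{i+1}|&\le g_{\lambda_{i+1}}(F_i)-g_{\lambda_i}(F_i)\\
&\le g_{\lambda_i}(A_i)-g_{\lambda_i}(F_i)\le\Psi_{\lambda_i}(F_i)-\Psi_{\lambda_i}(A_i).
\end{align*}
The last inequality holds because its left side is the $r=0$ term of its right side, and the other terms are nonnegative. By~\eqref{eq:cover},
\[
\E|Z_{i+1}|\le2^{i+7}\epsilon_i\psi_i=\tfrac12\,4^{-i}\psi_i.
\]
Combining this with~\eqref{eq:remove} and~\eqref{eq:cover} gives $\psi_{i+1}\le(1+4^{-i})\psi_i$. Thus $\psi_i\le11e^{1/3}L/k\le16L/k$, and
\[
\E|Z_i|\le32\cdot4^{-i}L/k\qquad\text{for all }i\ge1.
\]

\emph{Step 4: conclusion.}
By Markov's inequality, \eqref{eq:good} fails with probability at most $\sum_{i\ge1}32\cdot2^{-i}L/k^2\le0.032$. Since $|Q|\ge2^k$, a uniform element of $Q$, drawn independently of the hash functions, lies outside $F_J$ with probability at most
\[
\sum_{i\ge1}\bigl(\epsilon_i+2^{-k}\,\E|Z_i|\bigr)\le0.001+0.011\,k2^{-k}<0.01.
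\]
With probability more than $9/10$, the set $F=F_J$ therefore belongs to $\mathcal F_k$, is $t$-quiet, and contains this element. This proves Lemma~\ref{lem:quiet}.

\end{document}
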